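\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\bdy}{\partial}
\newcommand{\mcl}{\mathcal}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sq}{\mathbb S}
\newcommand{\DL}{D_{\mathrm{LFPP}}}
\DeclareMathOperator{\Around}{Around}
\DeclareMathOperator{\Across}{Across}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{The fractal dimension of Liouville quantum gravity:\\ a short proof by averaging over annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

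\begin{document}
\maketitle

\begin{abstract}
Ding and Gwynne proved that one exponent $d_\gamma$ governs Liouville graph distance, Liouville first passage percolation (LFPP), and the volume growth of several random planar maps. They also proved that $d_\gamma$ is strictly increasing and continuous, and gave explicit bounds for it. We give a short proof of these results. It uses no white noise approximation, no percolation argument, and no earlier estimate for Liouville distances. In particular, it also reproves the existence of the Liouville graph distance exponent, due to Ding, Zeitouni and Zhang. The main observation is that the logarithm of the LFPP distance around or across an annulus is controlled by an average over many thin annuli, and that this average has very small Gaussian fluctuations.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $h$ be a Gaussian free field (GFF) and let $\gamma\in(0,2)$. The associated \emph{Liouville quantum gravity} (LQG) surface has formal metric tensor $e^{\gamma h}(dx^2+dy^2)$. Its area measure $\mu_h$ is the limit as $\delta\to0$ of $\delta^{\gamma^2/2}e^{\gamma h_\delta(z)}dz$, where $h_\delta(z)$ is the average of $h$ on the circle of radius $\delta$ about $z$~\cite{ds}. We consider three ways of discretizing distances on this surface.
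\begin{itemize}
\item \textbf{Liouville graph distance.} $D_h^\ep(z,w;U)$ is the least number of Euclidean discs in $\ol U$, each of $\mu_h$-mass at most $\ep$, whose union contains a path from $z$ to $w$.
\item \textbf{Liouville first passage percolation (LFPP).} Given $\xi$, a piecewise $C^1$ path $P$ has length $\ell_\delta(P):=\int_P e^{\xi h_\delta(z)}|dz|$. The distance $\DL^\delta(z,w;U)$ is the infimum of $\ell_\delta$ over paths in $\ol U$ from $z$ to $w$.
\item \textbf{Random planar maps} in the $\gamma$-LQG universality class, with their graph distance.
\end{itemize}
We omit $U$ when there is no constraint, and distances between sets are infima. The \emph{fractal dimension} $d_\gamma$ is defined by the following theorem of Ding, Zeitouni and Zhang.

\begin{thm}[\cite{dzz}]\label{thm-def}
For each $\gamma\in(0,2)$ there is a number $d_\gamma>2$ with the following property. If $h^{\Sq}$ is a zero-boundary GFF on $\Sq=[0,1]^2$ and $z\neq w$ are interior points of $\Sq$, then a.s.\ $D_{h^{\Sq}}^\ep(z,w)=\ep^{-1/d_\gamma+o(1)}$ as $\ep\to0$.
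\end{thm}

Ding and Gwynne~\cite{dg} showed that $d_\gamma$ also describes the other two models, and deduced monotonicity and bounds. Their proof starts from the quantitative estimates in~\cite{dzz}. It transfers these to two white noise approximations of the GFF and strengthens them by percolation arguments. It then passes to LFPP and, through two further variants of Liouville graph distance, to planar maps.

We go in the opposite direction. We first construct the LFPP exponent, working only with circle averages. The other models are then handled by covering arguments. Theorem~\ref{thm-def} is proved along the way, and we use nothing from~\cite{dzz,dg} without proof.

\subsection{Main results}\label{sec-results}

The four theorems below are the main results of~\cite{dg}. Write
\[
d^-_\gamma:=\frac{2\gamma^2}{4+\gamma^2-\sqrt{16+\gamma^4}},\qquad
d^+_\gamma:=2+\frac{\gamma^2}{2}+\sqrt2\,\gamma,\qquad
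d^*_\gamma:=\frac{4+\gamma^2+\sqrt{16+2\gamma^2+\gamma^4}}{3}.
\]

\begin{thm}[Monotonicity and bounds]\label{thm-d}
On $(0,2)$, the function $\gamma\mapsto d_\gamma$ is strictly increasing and locally Lipschitz, and $\gamma\mapsto\gamma/d_\gamma$ is strictly increasing. Moreover,
\begin{align*}
\max\{\sqrt6\,\gamma,\,d_\gamma^-\}\le d_\gamma&\le\min\{d_\gamma^*,\,d_\gamma^+\}&&\text{for }\gamma\le\sqrt{8/3},\\
d_\gamma^*\le d_\gamma&\le\sqrt6\,\gamma&&\text{for }\gamma\ge\sqrt{8/3}.
\end{align*}
\end{thm}

From now on $h$ is a whole-plane GFF with $h_1(0)=0$. In the next two theorems, $z\ne w$ are fixed, $U\subset\CC$ is open, and $K\subset U$ is compact and non-empty. We exclude the degenerate cases in which a distance is trivial or infinite. Thus $U\ne\CC$ when $\bdy U$ appears, and when we take a maximum over $K$, the set $K$ has at least two points and lies in one component of $U$.

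\begin{thm}[Liouville graph distance]\label{thm-lgd}
Almost surely, each of
\[
D_h^\ep(z,w),\qquad \max_{u,v\in K}D_h^\ep(u,v;U),\qquad D_h^\ep(K,\bdy U)
\]
equals $\ep^{-1/d_\gamma+o(1)}$ as $\ep\to0$.
\end{thm}

\begin{thm}[Liouville first passage percolation]\label{thm-lfpp}
Let $\xi=\gamma/d_\gamma$. With probability tending to $1$ as $\delta\to0$, each of
\[
\DL^\delta(z,w),\qquad \max_{u,v\in K}\DL^\delta(u,v;U),\qquad \DL^\delta(K,\bdy U)
\]
equals $\delta^{1-\frac{2}{d_\gamma}-\frac{\gamma^2}{2d_\gamma}+o(1)}$.
\end{thm}

The \emph{$\gamma$-mated-CRT map} $\mcl G$ is built from a pair $X^1,X^2$ of two-sided Brownian motions with correlation $-\cos(\pi\gamma^2/4)$. It has vertex set $\ZZ$ and root $0$. Vertices $x<y$ are adjacent if, for $i=1$ or $i=2$,
\[
\Big(\inf_{[x-1,x]}X^i\Big)\vee\Big(\inf_{[y-1,y]}X^i\Big)\le\inf_{[x,y-1]}X^i.
\]
Let $\mcl M$ be $\mcl G$ or one of the following infinite rooted maps, whose definitions are reviewed in~\cite{ghs-map}:
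\begin{enumerate}
\item the uniform infinite planar triangulation (UIPT) of type II, with $\gamma=\sqrt{8/3}$;
\item the uniform infinite spanning-tree decorated map, with $\gamma=\sqrt2$;
\item the uniform infinite bipolar-oriented map, with $\gamma=\sqrt{4/3}$;
\item one of the other bipolar-oriented maps treated in~\cite{ghs-map}, whose face degrees have an exponential tail and whose encoding walk has correlation $-\cos(\pi\gamma^2/4)$;
\item the uniform infinite Schnyder-wood decorated triangulation, with $\gamma=1$.
\end{enumerate}
Let $\mcl B_r^{\mcl M}$ be the set of vertices within graph distance $r$ of the root.

\begin{thm}[Random planar maps]\label{thm-ball}
Almost surely, $\#\mcl B_r^{\mcl M}=r^{d_\gamma+o(1)}$ as $r\to\infty$.
\end{thm}

\subsection{Discussion of the proof}

Put $\delta=e^{-n}$. The logarithm of an LFPP distance is a Lipschitz function of $h_\delta$, so it has Gaussian tails with variance of order $n$. This is too weak for a union bound over all locations and scales, and earlier works use percolation to improve it.

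Instead, we place about $n$ thin concentric annuli inside a given one. The distance around the large annulus is at most the geometric mean of the distances around the thin ones. The distance across it is at least the corresponding geometric mean. The logarithm of such a mean has Gaussian tails with variance only $O(\log n)$, as one reads off from the covariance of $h$. No independence is needed.

The union bound is now available. For a suitable $\xi$, it shows that the LFPP distances around and across \emph{every} annulus are determined, up to small errors, by the circle average at its scale. All of the theorems follow from this estimate.

Besides standard facts about Gaussian processes, multiplicative chaos and plane topology, and a variant of Fekete's lemma, we use four outside results. They concern planar maps and SLE, and all four are also inputs in~\cite{dg}. They are Angel's volume growth theorem for the UIPT, used in Section~\ref{sec-mono}, and the three results stated in Section~\ref{sec-background}.

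\subsection{Related works}

Several of our steps adapt earlier ideas. Gaussian concentration for logarithms of distances is used in~\cite{dzz,dddf}. Subadditivity in the scale parameter appears in~\cite{dzz}, and for LFPP in~\cite{dg-super,dgz}, where it is combined with percolation estimates. Lemma~\ref{lem-across} is in the spirit of the comparisons of point-to-point and set-to-set distances in~\cite{dzz,dgz}. Comparing two distances by stringing circuits along a path is familiar from work on the LQG metric, for example~\cite{gm-local}. Stopping at the scale where an approximate mass reaches $\ep$ goes back to~\cite{ds,dzz}.

From~\cite{dg} we take the coupling in Lemma~\ref{lem-lambda}(b) and its use in Theorem~\ref{thm-d}. We also take the area count for SLE cells and the dyadic decomposition of the quantum cone in Section~\ref{sec-maps}. The bounds $d_\gamma^\pm$ were first obtained, for the mated-CRT map, in~\cite{ghs-exp}.

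Averaging to reduce fluctuations in first passage percolation recalls the work of Benjamini, Kalai and Schramm~\cite{bks}. We have not seen it used as in Lemma~\ref{lem-rings}. That lemma and the resulting reorganization of the argument are our contribution.

The construction of the LQG metric~\cite{dddf,gm-unique} and the sharper bounds for $d_\gamma$ in~\cite{gp,cc} build on the theorems above, and we do not use them. We do not revisit the heat kernel estimate of~\cite{dzz}.

\subsection{Outline}

In \textbf{Section~\ref{sec-prelim}} we collect Gaussian estimates and two deterministic lemmas, define $d_\gamma$ through LFPP, and reduce Theorem~\ref{thm-d} to the other results. In \textbf{Section~\ref{sec-est}} we prove the annulus estimate and deduce Theorems~\ref{thm-lfpp}, \ref{thm-lgd} and~\ref{thm-def}. In \textbf{Section~\ref{sec-maps}} we prove Theorem~\ref{thm-ball}.

\section{Preliminaries}\label{sec-prelim}

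\subsection{Basic notation}

We write $B_r(z)$ for an open disc, $B_r:=B_r(0)$, $\DD:=B_1$, and $A_r(z):=\{x:r<|x-z|<2r\}$. We set $Q:=2/\gamma+\gamma/2>2$.

The radius $R\ge10$ is fixed but arbitrary, so any estimate on $B_R$ may later be used with a larger $R$. Likewise $\zeta\in(0,1/10)$ is arbitrary, so it is enough to prove a statement with a fixed multiple of $\zeta$ in place of $\zeta$. Constants $C,c>0$ may depend on fixed parameters and may change from line to line.

Events have \emph{polynomially high probability} as $\delta\to0$ if they fail with probability $O(\delta^p)$ for some $p>0$. They have \emph{superpolynomially high probability} if this holds for every $p$.

\subsection{Gaussian free field}

The covariance kernel of $h$ is $\log\frac{(|x|\vee1)(|y|\vee1)}{|x-y|}$, and we take the circle averages to be jointly continuous~\cite{ds}. The mean of $\log|x-y|$ over $x\in\bdy B_r(z)$ is $\log(|y-z|\vee r)$. Hence, for $z,w\in B_R$ and $r,s\in(0,1]$,
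\begin{align}
\Cov(h_r(z),h_r(w))&=-\log(|z-w|\vee r)+O(1),\label{eq-cov}\\
\Var(h_r(z)-h_s(w))&\le2|\log(r/s)|+4\log(1+|z-w|/r).\label{eq-var}
\end{align}
For $z\in\CC$ and $\omega\ne0$ with $r=|\omega|$, the field $\tilde h:=h(z+\omega\,\cdot)-h_r(z)$ has the law of $h$. Writing $\mu:=\mu_h$, and $\tilde\ell$ for the LFPP length of $\tilde h$, we have
\begin{equation}\label{eq-scale}
\ell_\delta(z+\omega P)=re^{\xi h_r(z)}\,\tilde\ell_{\delta/r}(P),\qquad
\mu(z+\omega E)=M_r(z)\,\mu_{\tilde h}(E),\qquad
M_r(z):=r^{\gamma Q}e^{\gamma h_r(z)}.
\end{equation}
The second identity is the coordinate change formula~\cite[Proposition 2.1]{ds}. We use two standard moment bounds~\cite[Section 2]{rv}. The mass of a fixed disc has finite moments of every order $p\in(-\infty,4/\gamma^2)$, and
\begin{equation}\label{eq-moment}
\EE[\mu(B_r(z))^p]\le Cr^{\gamma Qp-\gamma^2p^2/2}\qquad\text{for }0<p<4/\gamma^2,\ z\in B_R,\ r\le1.
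\end{equation}

For $1\le t\le n$, let $\Omega(n,t)$ be the supremum of $|h_r(z)-h_s(w)|$ over all $z,w\in B_R$ and $r,s\in[e^{-n},1]$ with $|\log(r/s)|\le t$ and $|z-w|\le e^tr$.

\begin{lem}\label{lem-osc}
Let $\delta=e^{-n}$.
\begin{itemize}
\item[(a)] We have $\EE\,\Omega(n,t)\le C\sqrt{nt}$ and $\PP[\Omega(n,t)>C\sqrt{nt}+u]\le e^{-u^2/(Ct)}$ for $u>0$. In particular, for fixed $t$ we have $\Omega(n,t)\le n^{2/3}$ with superpolynomially high probability. Also $\EE\sup_{B_R}|h_\delta|\le Cn$ for large $n$.
\item[(b)] With polynomially high probability, $|h_r(z)|\le2\log r^{-1}+\zeta n$ for all $z\in B_R$ and $r\in[\delta,1]$.
\end{itemize}
\end{lem}
\begin{proof}
By~\eqref{eq-var}, the Gaussian family defining $\Omega(n,t)$ has variances at most $Ct$. Its covering numbers at scale $u$ in the canonical metric are at most $(1+Ce^n/u^2)^6$. Dudley's entropy bound and the Borell--TIS inequality~\cite[Theorems 1.3.3 and 2.1.1]{at} give the first two bounds in (a). For the last assertion of (a), take $t=n$ and compare with $h_1(0)=0$.

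For (b), let $j\in[0,n]$ be an integer and let $z\in e^{-j}\ZZ^2\cap B_R$. By~\eqref{eq-cov} and the exponential Markov inequality with parameter $2$,
\[
\PP[|h_{e^{-j}}(z)|>2j+\zeta n/2]\le Ce^{-2j-\zeta n}.
\]
Sum over $z$ and $j$, and use $\Omega(n,2)$ to pass to general points and radii.
\end{proof}

\begin{lem}[Concentration of averages]\label{lem-conc}
Let $m\ge0$ and $\delta=e^{-m}$. Let $K_1,\dots,K_k\subset B_R$ be compact sets at mutual distance at least $1/(100k)$. Let $X_j$ be a function of $h_\delta|_{K_j}$ which is $1$-Lipschitz for the uniform norm, and let $X:=\frac1k\sum_jX_j$. Then
\[
\PP[|X-\EE X|\ge u]\le2\exp\Big(-\frac{u^2}{C(1+\log k+m/k)}\Big),\qquad u>0.
\]
\end{lem}
\begin{proof}
View $h_\delta$ as a Gaussian element of $C(\bigcup_jK_j)$. An element $f$ of its Cameron--Martin space has the form $f(z)=\EE[h_\delta(z)Y]$ with $\|f\|=\|Y\|_{L^2}$. Choose $z_j\in K_j$ maximizing $|f|$ on $K_j$. By Cauchy--Schwarz and~\eqref{eq-cov}, adding $f$ to $h_\delta$ changes $X$ by at most
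\[
\frac1k\sum_j|f(z_j)|\le\frac{\|f\|}{k}\Big(\sum_{i,j}|\Cov(h_\delta(z_i),h_\delta(z_j))|\Big)^{1/2}\le C\|f\|\,(1+\log k+m/k)^{1/2}.
\]
The claim is now the Gaussian concentration inequality for functions that are Lipschitz along the Cameron--Martin space~\cite[Section 4.5]{bog}.
\end{proof}

\subsection{Circuits}

A \emph{circuit} of an open round annulus $A$ is a compact connected subset of $A$ that separates the two boundary circles. Its \emph{inside} is the component of its complement containing the inner circle. The inside of a circuit of $A_r(x)$ contains $\ol B_r(x)$ and lies in $B_{2r}(x)$.

\begin{lem}[Gluing circuits]\label{lem-glue}
Let $E$ be a connected set covered by finitely many discs $\ol B_{r_i}(x_i)$, each meeting $E$. Let $\Gamma_i$ be a circuit of $A_{r_i}(x_i)$. Then some subfamily of the $\Gamma_i$ has connected union $\Gamma$ and has insides covering $E$. If $E$ is a circuit of an annulus $A$ containing every $\ol B_{2r_i}(x_i)$, then $\Gamma$ is a circuit of $A$.
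\end{lem}
\begin{proof}
Let $O_i$ be the inside of $\Gamma_i$. Suppose that $O_i$ meets $O_j$ while $\Gamma_i\cap\Gamma_j=\emptyset$. By connectedness, each of the two circuits is contained in or disjoint from the inside of the other. A point of $\Gamma_i\cup\Gamma_j$ of maximal modulus lies in neither inside. So we may assume that $\Gamma_j\cap O_i=\emptyset$, and then $O_i\subset O_j$.

Keep one circuit for each set $O_i$ that is maximal under inclusion. The union $O$ of these sets is $\bigcup_iO_i$, which is connected and contains $E$. Whenever two of the kept insides meet, so do their circuits. Hence $\Gamma$ is connected. In the last situation, a path between the boundary circles of $A$ starts outside $O$ and meets $E\subset O$. It therefore meets $\bdy O\subset\Gamma$.
\end{proof}

To reach the endpoints of a path, we let the discs shrink near them.

\begin{lem}[Following a path]\label{lem-chain}
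Let $P$ be a path in $B_R$ from $z$ to $w$, let $\delta\in(0,1/2)$, and let $\sigma$ be any function from $P$ to $[\delta,\infty]$. Set
\[
r(x):=\min\big\{\sigma(x),\ \max\{\delta,\tfrac14\dist(x,\{z,w\})\}\big\}.
\]
There are points $x_0,\dots,x_J$, visited by $P$ in this order, such that with $r_i:=r(x_i)$ the following hold.
\begin{itemize}
\item[(a)] We have $|x_{i+1}-x_i|=r_i$ for $i<J$. At most $C\log\delta^{-1}$ indices satisfy $r_i<\sigma(x_i)$.
\item[(b)] For any circuits $\Gamma_i$ of $A_{r_i}(x_i)$, some subfamily has a connected union meeting both $B_{4\delta}(z)$ and $B_{4\delta}(w)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $x_0=z$. Stop if $w\in\ol B_{r_i}(x_i)$. Otherwise let $x_{i+1}$ be the position of $P$ at its last visit to this disc. Then $|x_j-x_i|\ge r_i\ge\delta$ for $j>i$, so the process stops. The points $x_i$ with $r_i<\sigma(x_i)$ and $r_i\in[s,2s)$ are $s$-separated and within distance $8s$ of $\{z,w\}$. Their number is therefore bounded, and summing over dyadic $s$ gives (a).

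For (b), apply Lemma~\ref{lem-glue} to $E=\bigcup_i\ol B_{r_i}(x_i)$. The point $z$ is inside a kept circuit $\Gamma_i$, so $|x_i-z|<2r_i$. By the definition of $r_i$, this forces $r_i=\delta$. Hence $\Gamma_i\subset B_{4\delta}(z)$. The same applies to $w$.
\end{proof}

\subsection{Monotonicity and bounds, assuming universality}\label{sec-mono}

Let $\xi\in[0,1]$. The LFPP length of a finite family of paths is the sum of their lengths. If their union is connected, it contains a path of at most this length between any two of its points. For an annulus $A$, let $\Around_\delta(A)$ be the infimal length of a family whose union is a circuit of $A$. Let $\Across_\delta(A)$ be the infimal length of a path in $\ol A$ joining the boundary circles. The logarithms of both are $1$-Lipschitz functions of $h_\delta|_{\ol A}$. For real $m\ge0$, define
\[
a(m):=\EE\log\Across_{e^{-m}}(A_1(0)),\qquad b(m):=\EE\log\Around_{e^{-m}}(A_1(0)).
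\]
The next proposition is proved in Section~\ref{sec-exist}, independently of the rest of this subsection.

\begin{prop}\label{prop-exist}
For $\xi\in[0,1]$, the limit $\lambda(\xi):=-\lim_{n\to\infty}b(n)/n$ exists and is finite.
\end{prop}

\begin{lem}\label{lem-lambda}
\textup{(a)} $\lambda$ is Lipschitz and $\lambda(0)=0$. \textup{(b)} $\lambda(\xi)+\xi^2/2$ is non-decreasing. \textup{(c)} $\lambda(\xi)\le\sqrt2\,\xi$.
\end{lem}
\begin{proof}
Let $\delta=e^{-n}$. Replacing $\xi$ by $\xi'$ changes $b(n)$ by at most $|\xi-\xi'|\,\EE\sup_{B_R}|h_\delta|$. This gives (a).

For (b), let $\xi<\xi'$ and let $g$ be an independent copy of $h$. Define a GFF $h'$ by $\xi'h'=\xi h+(\xi'^2-\xi^2)^{1/2}g$. Given $h$, the expected $(h',\xi')$-length of any circuit of $A_1(0)$ is at most $Ce^{(\xi'^2-\xi^2)n/2}$ times its $(h,\xi)$-length. By Jensen's inequality, passing from $\xi$ to $\xi'$ increases $b(n)$ by at most $(\xi'^2-\xi^2)n/2+C$.

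For (c), fix $\alpha>\sqrt2$. Call a square of the grid $\delta\ZZ^2$ bad if it meets $B_2$ and $h_\delta<-\alpha n$ at its center. The expected number of bad squares is $O(\delta^{\alpha^2/2-2})=o(\delta^{-1})$. So with probability tending to $1$, their projections onto the real axis have total length less than $1$. The projection of a circuit of $A_1(0)$ covers $[-1,1]$. Thus each circuit has Euclidean length at least $1$ outside the bad squares, and there $h_\delta\ge-\alpha n-\Omega(n,1)$. Lemma~\ref{lem-osc}, and Lemma~\ref{lem-conc} with $k=1$, give $b(n)\ge-\xi\alpha n-o(n)$.
\end{proof}

The function $q(\xi):=(1-\lambda(\xi))/\xi$ is continuous on $(0,1]$ and tends to $\infty$ at $0$. By (a) and (b), $q(1)\le3/2$. If $\xi<\xi'$ and $q(\xi)\le q(\xi')$, then (b) gives
\[
(\xi'-\xi)q(\xi)\le\lambda(\xi)-\lambda(\xi')\le(\xi'^2-\xi^2)/2,
\]
so $q(\xi)\le1$. Thus $q$ is strictly decreasing where it exceeds $1$. It follows that there is a unique $\xi_\gamma\in(0,1)$ with $q(\xi_\gamma)=Q$. Since $Q$ decreases strictly with $\gamma$, the number $\xi_\gamma$ increases strictly. \emph{From now on we define}
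\begin{equation}\label{eq-def-d}
d_\gamma:=\gamma/\xi_\gamma,\qquad\text{so that}\qquad\lambda(\xi_\gamma)=1-\xi_\gamma Q=1-\frac2{d_\gamma}-\frac{\gamma^2}{2d_\gamma}.
\end{equation}
Section~\ref{sec-lgd} shows that this is the exponent of Theorem~\ref{thm-def}.

Lemma~\ref{lem-lambda} gives $-\xi_\gamma^2/2\le1-\xi_\gamma Q\le\sqrt2\,\xi_\gamma$. As $\xi_\gamma<Q$, this says that $(Q+\sqrt2)^{-1}\le\xi_\gamma\le Q-\sqrt{Q^2-2}$. Equivalently,
\begin{equation}\label{eq-basic}
2<\tfrac14\big(4+\gamma^2+\sqrt{16+\gamma^4}\big)=d_\gamma^-\le d_\gamma\le d_\gamma^+.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-d}, assuming Theorem~\ref{thm-ball}]
For $d\ge2$, let $F(\gamma,d):=\frac{4+\gamma^2}{2d}-\frac{\gamma^2}{2d^2}$. Differentiation shows that $F$ is strictly increasing in $\gamma$ and strictly decreasing in $d$. On the other hand,
\[
F(\gamma,d_\gamma)=1-\lambda(\xi_\gamma)-\xi_\gamma^2/2
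\]
is non-increasing in $\gamma$. Hence $d_\gamma$ is strictly increasing. Since $\xi_\gamma$ also increases, $d_\gamma<d_{\gamma'}<(\gamma'/\gamma)d_\gamma$ for $\gamma<\gamma'$. This gives the local Lipschitz property.

Angel~\cite[Theorem 1.2]{angel} proved that a.s.\ the ball of radius $r$ in the UIPT has volume $r^{4+o(1)}$. So Theorem~\ref{thm-ball} gives $d_{\sqrt{8/3}}=4$. At this parameter, $\xi_\gamma=1/\sqrt6$ and $F(\gamma,d_\gamma)=3/4$. For $\gamma\le\sqrt{8/3}$ we therefore have
\[
\gamma/d_\gamma\le1/\sqrt6\qquad\text{and}\qquad F(\gamma,d_\gamma)\ge3/4=F(\gamma,d_\gamma^*).
\]
For $\gamma\ge\sqrt{8/3}$ both inequalities are reversed. Together with~\eqref{eq-basic}, these are the stated bounds.
\end{proof}

\section{Estimates for LFPP and Liouville graph distance}\label{sec-est}

\subsection{Averaging over thin annuli}

In this subsection and the next, $\xi\in[0,1]$ is arbitrary. Let $A^*:=\{1.4<|x|<1.6\}$. Given $k\ge1$, set $\rho:=1/(100k)$. For $1\le j\le k$, let $S_j:=\bdy B_{1.4+10j\rho}$ and let $\mcl R_j$ be the open $3\rho$-neighborhood of $S_j$. These \emph{rings} lie in $A^*$ and are at mutual distance at least $4\rho$.

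\begin{lem}\label{lem-rings}
For large $n$ and each $m\in[0,n]$, with probability at least $1-e^{-n^{5/4}}$,
\[
\log\Around_{e^{-m}}(A^*)\le b(m)+n^{2/3}\qquad\text{and}\qquad\log\Across_{e^{-m}}(A^*)\ge a(m)-n^{2/3}.
\]
\end{lem}
\begin{proof}
Write $\delta=e^{-m}$ and take $k=\lceil n\rceil$. A circuit of a ring is a circuit of $A^*$, and a crossing of $A^*$ crosses every ring. Hence
\begin{equation}\label{eq-avg}
\begin{split}
\log\Around_\delta(A^*)&\le\frac1k\sum_j\log\Around_\delta(\mcl R_j),\\
\log\Across_\delta(A^*)&\ge\frac1k\sum_j\log\Across_\delta(\mcl R_j).
\end{split}
\end{equation}
By Lemma~\ref{lem-conc}, each average is within $n^{2/3}/2$ of its mean, except with probability $2\exp(-n^{4/3}/(C\log n))$. It remains to bound the means.

Cover $S_j$ by $N\le Cn$ discs $\ol B_\rho(x_i)$ centered on $S_j$. Lemma~\ref{lem-glue} gives the first inequality below. The second holds because a crossing of $\mcl R_j$ visits one of these discs and then leaves its double:
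\[
\Around_\delta(\mcl R_j)\le N\max_i\Around_\delta(A_\rho(x_i)),\qquad
\Across_\delta(\mcl R_j)\ge\min_i\Across_\delta(A_\rho(x_i)).
\]
Replacing $\delta$ by $\rho\delta$ changes logarithms of lengths by at most $\Omega(2n,\log\rho^{-1})$, which has mean $O(\sqrt{n\log n})$. By~\eqref{eq-scale},
\[
\log\Around_{\rho\delta}(A_\rho(x_i))=\log\rho+\xi h_\rho(x_i)+Y_i,
\]
where $Y_i$ has the law of $\log\Around_\delta(A_1(0))$. The variables $h_\rho(x_i)$ and $Y_i-b(m)$ have Gaussian tails with variance $O(n)$, by~\eqref{eq-cov} and Lemma~\ref{lem-conc} with $k=1$. So their largest absolute value over $i\le N$ has mean $O(\sqrt{n\log n})$. Therefore
\[
\EE\log\Around_\delta(\mcl R_j)\le b(m)+C\sqrt{n\log n}.
\]
In the same way, $\EE\log\Across_\delta(\mcl R_j)\ge a(m)-C\sqrt{n\log n}$.
\end{proof}

We now take a union bound. Given $\delta$, call $(z',r')$ a \emph{grid pair} if $r'=1.1^j\delta\le1$ for an integer $j\ge0$ and $z'\in\frac{r'}{20}\ZZ^2\cap B_R$. There are $O(\delta^{-2})$ grid pairs. Each $(z,r)\in B_R\times[\delta,1]$ has a grid pair with $r/1.1\le r'\le r$ and $|z-z'|\le r'/10$. For this pair,
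\begin{equation}\label{eq-grid}
B_{r'/2}(z')\subset B_r(z),\qquad\text{and $z'+r'A^*$ lies in $A_r(z)$ and surrounds $B_r(z)$.}
\end{equation}
Also, Lemma~\ref{lem-osc}(a) gives
\begin{equation}\label{eq-ab}
|a(m)-a(m')|+|b(m)-b(m')|\le C\sqrt{m+1}\qquad\text{for }|m-m'|\le1.
\end{equation}

\begin{prop}\label{prop-unif}
With superpolynomially high probability as $\delta=e^{-n}\to0$, for all $z\in B_R$ and $r\in[\delta,1]$, with $m:=\log(r/\delta)$,
\[
\Around_\delta(A_r(z))\le re^{\xi h_r(z)}e^{b(m)+Cn^{2/3}},\qquad
\Across_\delta(A_r(z))\ge re^{\xi h_r(z)}e^{a(m)-Cn^{2/3}}.
\]
\end{prop}
\begin{proof}
By~\eqref{eq-scale}, Lemma~\ref{lem-rings} and a union bound, the corresponding estimates hold for $z'+r'A^*$, simultaneously for all grid pairs. Pass to a general $(z,r)$ using~\eqref{eq-grid}, \eqref{eq-ab} and $\Omega(n,1)\le n^{2/3}$.
\end{proof}

\subsection{Existence of the exponent}\label{sec-exist}

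\begin{proof}[Proof of Proposition~\ref{prop-exist}]
Let $m,m'$ be positive integers with $1/2\le m/m'\le2$. Put $n=m+m'$, $r=e^{-m}$ and $\delta=e^{-n}$. With probability tending to $1$ as $n\to\infty$, Proposition~\ref{prop-unif} applies, $\Omega(n,1)\le n^{2/3}$, and $A^*$ has a circuit $\Gamma$ with $\ell_r(\Gamma)\le2e^{b(m)+n^{2/3}}$.

Take a maximal $r$-separated subset $\{x_i\}$ of $\Gamma$. The discs $B_{r/2}(x_i)$ are disjoint, and each contains Euclidean length at least $r/2$ of $\Gamma$. Hence
\[
\sum_ire^{\xi h_r(x_i)}\le2e^{n^{2/3}}\ell_r(\Gamma).
\]
The discs $\ol B_r(x_i)$ cover $\Gamma$, so Lemma~\ref{lem-glue} and Proposition~\ref{prop-unif} give
\[
\Around_\delta(A_1(0))\le\sum_i\Around_\delta(A_r(x_i))\le e^{b(m)+b(m')+Cn^{2/3}}.
\]
By Lemma~\ref{lem-conc}, the left side is at least $e^{b(n)-n^{2/3}}$ with probability tending to $1$. Thus
\[
b(m+m')\le b(m)+b(m')+C(m+m')^{2/3},
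\]
where we increase $C$ to cover small $m,m'$.

The de Bruijn--Erd\H{o}s lemma~\cite[Theorem 23]{dbe} states the following. If $b(m+m')\le b(m)+b(m')+\varphi(m+m')$ whenever $1/2\le m/m'\le2$, with $\varphi$ positive and increasing and $\int_1^\infty\varphi(t)t^{-2}dt<\infty$, then $b(n)/n$ converges in $[-\infty,\infty)$ along the integers. Here the limit is finite because $b(n)\ge-\EE\sup_{B_R}|h_\delta|\ge-Cn$. By~\eqref{eq-ab}, the convergence extends to real $n$.
\end{proof}

\subsection{Bounds for LFPP distances}

For the rest of the paper fix $\gamma$, and write $\xi=\xi_\gamma$, $d=d_\gamma$ and $\lambda=\lambda(\xi)$. By~\eqref{eq-def-d},
\[
re^{\xi h_r(z)}(\delta/r)^\lambda=\delta^\lambda M_r(z)^{1/d}.
\]
Also $b(m)=-\lambda m+o(n)$, uniformly over $m\in[0,n]$. So Proposition~\ref{prop-unif} shows that with superpolynomially high probability,
\begin{equation}\label{eq-around}
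\Around_\delta(A_r(z))\le\delta^{\lambda-\zeta}M_r(z)^{1/d}\qquad\forall z\in B_R,\ r\in[\delta,1].
\end{equation}
Since $\gamma(Q+2)\le8$, Lemma~\ref{lem-osc}(b) shows that with polynomially high probability,
\begin{equation}\label{eq-M}
\delta^\zeta r^8\le M_r(z)\le\delta^{-\zeta}r^{\gamma(Q-2)}\qquad\forall z\in B_R,\ r\in[\delta,1].
\end{equation}

\begin{lem}\label{lem-holder}
With polynomially high probability, for all $s\in[4\delta,1]$ and $z,w\in B_R$ with $|z-w|\le s$,
\[
\DL^\delta(z,w;B_{2s}(z))\le\delta^{\lambda-\zeta}s^{\xi(Q-2)}.
\]
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem-chain} to the segment $[z,w]$ with $\sigma\equiv\infty$. This gives $O(\log\delta^{-1})$ annuli with $r_i\le s/4$, all in $B_{2s}(z)$. By~\eqref{eq-around} and~\eqref{eq-M}, each has a circuit of length at most $\delta^{\lambda-2\zeta}s^{\xi(Q-2)}$. Join $z$ and $w$ to the resulting connected set by straight segments of Euclidean length at most $4\delta$. By Lemma~\ref{lem-osc}(b), each segment has LFPP length at most $4\delta^{1-2\xi-\zeta}=4\delta^{\lambda-\zeta}\delta^{\xi(Q-2)}$.
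\end{proof}

Next we show that crossing an annulus is not much cheaper than going around it.

\begin{lem}\label{lem-across}
We have $\liminf_{n\to\infty}a(n)/n\ge-\lambda$.
\end{lem}
\begin{proof}
Suppose that $a(n)\le-(\lambda+2\kappa)n$ along a sequence $n\to\infty$, with $\kappa>0$. We work along this sequence, with $\delta=e^{-n}$. By Lemma~\ref{lem-conc}, $\Across_\delta(A_1(0))<\delta^{\lambda+\kappa}$ with probability at least $1/2$.

\medskip\noindent\textit{Step 1: fixing the endpoints.}
Let $s=\delta^\theta$, where $\theta\in(0,1)$ is chosen below. Cover each of $\bdy B_1$ and $\bdy B_2$ by $O(1/s)$ discs of radius $s$ centered on it. By the pigeonhole principle, there are deterministic points $x\in\bdy B_1$ and $y\in\bdy B_2$ such that
\[
X:=\log\DL^\delta(\ol B_s(x),\ol B_s(y);B_3)\qquad\text{satisfies}\qquad\PP[X\le-(\lambda+\kappa)n]\ge ce^{-2\theta n}.
\]
By Lemma~\ref{lem-conc} with $k=1$, this forces $\EE X\le-(\lambda+\kappa-C\sqrt\theta)n$ for large $n$, where $C$ does not depend on $\theta$. Fix $\theta$ with $C\sqrt\theta<\kappa/2$. By the same lemma, $X\le-(\lambda+\kappa/3)n$ with probability tending to $1$.

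Use Lemma~\ref{lem-holder}, with $\zeta<\theta\xi(Q-2)/2$, to join $x$ and $y$ to the ends of a nearly optimal path. We obtain $\kappa'>0$ such that
\[
\PP[\DL^\delta(x,y;B_3)\le\delta^{\lambda+\kappa'}]\to1.
\]

\noindent\textit{Step 2: building a circuit.}
Let $u,v$ be consecutive vertices of a regular $1000$-gon inscribed in $\bdy B_{3/2}$. The orientation-preserving similarity taking $(x,y)$ to $(u,v)$ has ratio $t\in[1/400,1/100]$. It maps $\ol B_3$ into $B_{1/20}(u)$. Apply~\eqref{eq-scale} to this similarity, and use Lemma~\ref{lem-osc}(a) to replace $t\delta$ by $\delta$. We find that with probability tending to $1$,
\[
\DL^\delta(u,v;B_{1/20}(u))\le\delta^{\lambda+\kappa'/2}.
\]
Concatenating paths for the $1000$ pairs gives a closed path in $A_1(0)$ with winding number one. So $\Around_\delta(A_1(0))\le1000\,\delta^{\lambda+\kappa'/2}$ with probability tending to $1$. This contradicts Proposition~\ref{prop-exist} and Lemma~\ref{lem-conc}.
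\end{proof}

Proposition~\ref{prop-unif} now gives the counterpart of~\eqref{eq-around}. With superpolynomially high probability,
\begin{equation}\label{eq-across}
\Across_\delta(A_r(z))\ge\delta^{\lambda+\zeta}M_r(z)^{1/d}\qquad\forall z\in B_R,\ r\in[\delta,1].
\end{equation}

\begin{prop}\label{prop-lfpp}
Fix $\alpha\in(0,1]$ and a compact subset $K$ of a connected open set $U$. With polynomially high probability as $\delta\to0$:
\begin{itemize}
\item[(a)] every path which starts in $B_R$ and has diameter at least $\alpha$ has LFPP length at least $\delta^{\lambda+\zeta}$;
\item[(b)] $\DL^\delta(z,w;U)\le\delta^{\lambda-\zeta}$ for all $z,w\in K$.
\end{itemize}
\end{prop}
\begin{proof}
A path as in (a) which starts at $z$ crosses $A_{\alpha/5}(z)$, so~\eqref{eq-across} and~\eqref{eq-M} apply. For (b), choose a compact connected set $K'$ with $K\subset K'\subset U$, and $s\in(0,1]$ with $2s<\dist(K',\bdy U)$. Any two points of $K'$ are linked by a bounded number of jumps in $K'$ of size at most $s$. Apply Lemma~\ref{lem-holder} to each jump.
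\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lfpp}]
By~\eqref{eq-def-d}, the claimed exponent is $\lambda$. Proposition~\ref{prop-lfpp}(a) gives the three lower bounds. Part (b) gives the upper bounds: for $\DL^\delta(K,\bdy U)$, apply it in $\CC$ to one point of $K$ and one point of $\bdy U$.
\end{proof}

\subsection{Bounds for Liouville graph distance}\label{sec-lgd}

From now on,
\[
\delta:=\ep^L,\qquad L:=\frac{5}{\gamma(Q-2)}.
\]
Since $\zeta$ is arbitrary, we may write the errors in the preceding subsection as $\ep^{\pm\zeta}$.

We need to compare $\mu$ with $M$. The mass of a disc can be much larger than $M$, because $\mu$ has heavy upper tails. However, one of several disjoint rings will have small mass, and that is all we need.

\begin{lem}\label{lem-mass}
There is $c=c(\zeta,\gamma)\in(0,1)$ such that, with polynomially high probability as $\ep\to0$, the following hold for all $z\in B_R$ and $r\in[\delta,1]$.
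\begin{itemize}
\item[(a)] $\mu(B_r(z))\ge\ep^\zeta M_r(z)\ge\ep^{2\zeta}r^8$.
\item[(b)] Some round circle is a circuit of $A_r(z)$ and has a $cr$-neighborhood of mass at most $\ep^{-\zeta}M_r(z)$.
\item[(c)] $\mu(B_{8\delta}(z))\le\ep$, and $M_r(z)\le\ep^2$ if $r\le2\delta$.
\end{itemize}
\end{lem}
\begin{proof}
The bounds on $M_r(z)$ alone follow from~\eqref{eq-M}. For the mass bound in (c), apply~\eqref{eq-moment} with $p=2/\gamma$ to $O(\delta^{-2})$ discs of radius $10\delta$. The failure probability is $O(\delta^{2Q-4}\ep^{-2/\gamma})=O(\ep^{8/\gamma})$.

Since $\mu(B_{1/2})$ has all negative moments, it is at least $\ep^{\zeta/2}$ with superpolynomially high probability. Next, fix an integer $k$ with $k\zeta/2>2L+1$, and consider the rings $\mcl R_1,\dots,\mcl R_k$. For $z_j\in\mcl R_j$, \eqref{eq-cov} gives $\Var\sum_jh_t(z_j)=k\log t^{-1}+O_k(1)$ as $t\to0$. So by Fatou's lemma,
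\[
\EE\Big[\min_j\mu(\mcl R_j)^k\Big]\le\EE\prod_j\mu(\mcl R_j)
\le\limsup_{t\to0}\int_{\mcl R_1\times\dots\times\mcl R_k}t^{k\gamma^2/2}\,\EE e^{\gamma\sum_jh_t(z_j)}\,dz_1\cdots dz_k<\infty.
\]
Hence $\min_j\mu(\mcl R_j)\le\ep^{-\zeta/2}$ except with probability $O(\ep^{2L+1})$.

By~\eqref{eq-scale} and a union bound, with polynomially high probability every grid pair satisfies
\[
\mu(B_{r'/2}(z'))\ge\ep^{\zeta/2}M_{r'}(z'),\qquad\min_j\mu(z'+r'\mcl R_j)\le\ep^{-\zeta/2}M_{r'}(z').
\]
Now (a) and (b) follow from~\eqref{eq-grid} and Lemma~\ref{lem-osc}(a), with the circle $z'+r'S_j$ and $c=2\rho$.
\end{proof}

In particular, on this event,
\begin{equation}\label{eq-small}
M_r(z)\le\ep^{1/2}\quad\Longrightarrow\quad r\le\ep^{1/20}.
\end{equation}
We state the two bounds for Liouville graph distance in a form that will also apply to SLE cells.

\begin{prop}[Upper bound]\label{prop-upper}
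Let $K$ be a compact subset of a connected open set $U$. With polynomially high probability, any two points of $K$ lie in a connected union of at most $\ep^{-1/d-\zeta}$ discs $B_s(y)$ satisfying
\[
s\ge\ep^{L+1},\qquad B_{2s}(y)\subset U,\qquad\mu(B_{2s}(y))\le\ep.
\]
\end{prop}
\begin{proof}
Choose a connected open set $V\supset K$ with compact closure in $U\cap B_R$, taking $R$ large. For $x\in\ol V$, let $\sigma(x)$ be the smallest $r\ge\delta$ with $M_r(x)=\ep^{1+\zeta}$. By Lemma~\ref{lem-mass}, \eqref{eq-small} and continuity, $\sigma(x)$ exists and lies in $(2\delta,\ep^{1/20}]$. Moreover, $M_r(x)\le\ep^{1+\zeta}$ for all $r\in[\delta,\sigma(x)]$.

By Proposition~\ref{prop-lfpp}(b), any $z,w\in K$ are joined by a path $P$ in $\ol V$ with $\ell_\delta(P)\le\delta^\lambda\ep^{-\zeta}$. Apply Lemma~\ref{lem-chain} to $P$ and $\sigma$. If $i<J$ and $r_i=\sigma(x_i)$, then the part of $P$ from $x_i$ to $x_{i+1}$ crosses $A_{r_i/2}(x_i)$. By~\eqref{eq-across} and Lemma~\ref{lem-osc}(a), this part has length at least
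\[
\delta^\lambda\ep^\zeta M_{r_i}(x_i)^{1/d}\ge\delta^\lambda\ep^{1/d+2\zeta}.
\]
These parts of $P$ occupy non-overlapping time intervals. Hence $J\le\ep^{-1/d-3\zeta}+C\log\ep^{-1}$.

For each $i$, Lemma~\ref{lem-mass}(b) gives a circle $\Gamma_i$ which is a circuit of $A_{r_i}(x_i)$ and whose $cr_i$-neighborhood has mass at most $\ep$. Cover it by a bounded number of discs of radius $cr_i/2$ centered on it. Take these discs for the subfamily given by Lemma~\ref{lem-chain}(b), and add $B_{4\delta}(z)$ and $B_{4\delta}(w)$. For small $\ep$, the resulting family has all the required properties.
\end{proof}

\begin{prop}[Lower bound]\label{prop-lower}
Fix $\alpha\in(0,1]$. For every sufficiently small $\theta>0$, depending on $\zeta$, the following holds with polynomially high probability. Suppose that a connected set $E$ of diameter at least $\alpha$ is covered by $N$ discs of the form
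\[
\ol B_{\ep^{-\theta}s}(x),\qquad\text{where }x\in B_R\text{ and }\mu(B_s(x))\le\ep.
\]
Then $N\ge\ep^{-1/d+\zeta}$.
\end{prop}
\begin{proof}
We may assume that each disc meets $E$. Lemma~\ref{lem-mass}(a) shows that $s<1$. After replacing $s$ by $s\vee\delta$, parts (a) and (c) of that lemma give $M_s(x)\le\ep^{1-\zeta}$. So $s\le\ep^{1/20}$ by~\eqref{eq-small}. Take $\theta\le1/40$, so that $r:=\ep^{-\theta}s\le\ep^{1/40}$.

By Lemma~\ref{lem-osc}(a), with polynomially high probability,
\[
\Omega(\log\delta^{-1},\theta\log\ep^{-1})\le C\sqrt\theta\log\ep^{-1},
\]
where $C$ does not depend on $\theta$. For small $\theta$, this implies $M_r(x)\le\ep^{1-2\zeta}$. By~\eqref{eq-around}, each annulus $A_r(x)$ therefore has a circuit of length at most $\delta^\lambda\ep^{1/d-2\zeta}$.

By Lemma~\ref{lem-glue}, some of these circuits have a connected union passing within $4\ep^{1/40}$ of every point of $E$. This union contains a path of diameter at least $\alpha/2$ and length at most $N\delta^\lambda\ep^{1/d-2\zeta}$. By Proposition~\ref{prop-lfpp}(a), this length is at least $\delta^\lambda\ep^\zeta$.
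\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lgd}]
Proposition~\ref{prop-upper} gives the three upper bounds with polynomially high probability. For the lower bounds, take $R$ large. Each path under consideration has an initial part in $B_{R-2}$ whose diameter is at least a fixed $\alpha>0$. A disc of mass at most $\ep$ meeting $B_{R-2}$ has radius less than $1$, since otherwise it would contain a unit disc violating Lemma~\ref{lem-mass}(a). Its center is thus in $B_R$, and Proposition~\ref{prop-lower} applies. The Borel--Cantelli lemma along $\ep=2^{-j}$, together with monotonicity in $\ep$, gives the a.s.\ statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-def}]
By the Markov property, we can couple the fields so that $h-h^{\Sq}$ is harmonic in the interior of $\Sq$. Choose a connected open set $U\ni z,w$ with closure in this interior. On $\ol U$, the two measures agree up to a random finite factor $\Lambda$. Fix $\alpha\in(0,|z-w|)$ with $\ol B_\alpha(z)\subset U$. Since $\mu_{h^{\Sq}}$ charges every open subset of $U$, for small $\ep$ every disc of $\mu_{h^{\Sq}}$-mass at most $\ep$ which meets $\ol B_\alpha(z)$ lies in $U$. Hence
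\[
D_h^{\Lambda\ep}(z,\bdy B_\alpha(z))\le D_{h^{\Sq}}^\ep(z,w)\le D_h^{\ep/\Lambda}(z,w;U).
\]
Theorem~\ref{thm-lgd} and~\eqref{eq-basic} complete the proof. In particular, \eqref{eq-def-d} agrees with the original definition of $d_\gamma$.
\end{proof}

\section{Connection to random planar maps}\label{sec-maps}

\subsection{Background on SLE and LQG}\label{sec-background}

Let $\nu$ be the area measure of a $\gamma$-quantum cone in its circle average embedding~\cite[Definition 4.10]{dms}. On $\DD$, the field of the cone has the law of $h-\gamma\log|\cdot|$. So we may assume that
\begin{equation}\label{eq-cone}
d\nu=|x|^{-\gamma^2}d\mu\quad\text{on }\DD.
\end{equation}
Let $\eta$ be an independent whole-plane space-filling SLE$_{16/\gamma^2}$ from $\infty$ to $\infty$, parametrized by $\nu$-mass with $\eta(0)=0$. The \emph{cells} $\eta([x-\ep,x])$, for $x\in\ep\ZZ$, form a locally finite cover of $\CC$. They have $\nu$-mass $\ep$ and disjoint interiors. Two cells are \emph{adjacent} if their intersection contains a connected set with more than one point. Let $\mcl G^\ep$ be the resulting graph, rooted at $\eta([-\ep,0])$. We use the following three results.

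\medskip\noindent\textbf{Mating of trees}~\cite[Theorem 1.9]{dms}, \cite{ghms}. For each $\ep>0$, the rooted graph $\mcl G^\ep$ has the law of $\mcl G$, ignoring multiple edges.

\medskip\noindent\textbf{SLE segments contain discs}~\cite[Proposition 3.4 and Remark 3.9]{ghm}. Fix $u\in(0,1)$. With superpolynomially high probability as $t\to0$, for every $r\le t$, each segment $\eta([a,b])\subset\DD$ of diameter at least $r^{1-u}$ contains a disc of radius $r$.

Given $\theta,L'>0$, take $u=\theta/(L'+\theta)$ and $t=2\ep^\theta$. Then with superpolynomially high probability as $\ep\to0$,
\begin{equation}\label{eq-fat}
\text{each segment of $\eta$ in $\DD$ of diameter $s\ge\ep^{L'}$ contains a disc of radius $\ep^\theta s$.}
\end{equation}

\noindent\textbf{Strong coupling}~\cite[Theorems 1.5 and 1.9 and Section 1.6]{ghs-map}. Let $\mcl M$ be one of the five maps listed in Section~\ref{sec-results}, and let $\mcl G$ have the same $\gamma$. There is $p>0$ such that, for each large $r$, the maps can be coupled so that with probability $1-O(1/r)$,
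\begin{equation}\label{eq-couple}
(\log r)^{-p}\,\#\mcl B^{\mcl G}_{r(\log r)^{-p}}\le\#\mcl B_r^{\mcl M}\le(\log r)^p\,\#\mcl B^{\mcl G}_{r(\log r)^p}.
\end{equation}
This is the comparison of balls given by the root-preserving correspondences in~\cite{ghs-map}, whose distortion and multiplicity are polylogarithmic.

\medskip
Cells can touch without being adjacent. The following observation deals with this.

\begin{lem}\label{lem-conn}
The cells meeting a bounded connected open set $V$ span a connected subgraph of $\mcl G^\ep$.
\end{lem}
\begin{proof}
Let $Z$ be the union of the intersections of distinct non-adjacent cells meeting $V$. It is a finite union of compact totally disconnected sets. So it has topological dimension at most zero, and $V\setminus Z$ is connected~\cite[Chapters II and IV]{hw}. Each cell meeting $V$ contains a non-trivial continuum in $V$, and hence meets $V\setminus Z$. These finitely many closed cells cover $V\setminus Z$, and two of them can meet there only if they are adjacent.
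\end{proof}

\subsection{Ball growth exponent for random planar maps}

We first extend Proposition~\ref{prop-upper} across the singularity of $\nu$ at the origin.

\begin{lem}\label{lem-cone}
There is $L'=L'(\gamma)\ge L$ such that, with polynomially high probability, $\ep^\zeta\le\nu(B_{1/2})\le\ep^{-\zeta}$ and the following holds. Each point of $B_{1/2}$ lies, together with $0$, in a connected union of at most $\ep^{-1/d-\zeta}$ discs $B_s(y)$ satisfying
\[
s\ge2\ep^{L'},\qquad B_{2s}(y)\subset\DD,\qquad\nu(B_{2s}(y))\le\ep/2.
\]
\end{lem}
\begin{proof}
The lower bound on $\nu(B_{1/2})$ follows from $\nu\ge\mu$ on $\DD$. Let $K=\{1/2\le|x|\le1\}$ and $U=\{1/4<|x|<2\}$. For dyadic $t\le1/2$, let $\mu_t$ be the measure associated with the GFF $h(t\,\cdot)-h_t(0)$. By~\eqref{eq-scale} and~\eqref{eq-cone},
\[
\nu(tE)\le4^{\gamma^2}t^{\gamma(Q-\gamma)}e^{\gamma h_t(0)}\mu_t(E)\qquad\text{for }E\subset U.
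\]
Set $\beta:=\gamma(Q-\gamma)/4>0$. The process $u\mapsto h_{e^{-u}}(0)$ is a standard Brownian motion, so $\sup_{u\ge0}(\gamma h_{e^{-u}}(0)-2\beta u)$ has an exponential tail. Also $\EE\mu_t(U)$ is finite and does not depend on $t$. Hence, with polynomially high probability, for all dyadic $t\le1/2$ and $E\subset U$,
\[
\nu(tE)\le\ep^{-\zeta}t^{2\beta}\mu_t(E)\qquad\text{and}\qquad\mu_t(U)\le\ep^{-\zeta}t^{-\beta}.
\]
Summing over dyadic annuli gives $\nu(B_t)\le C\ep^{-2\zeta}t^\beta$. This bounds $\nu(B_{1/2})$. It also gives $\nu(B_{2t_0})\le\ep/2$, where $t_0$ is the largest dyadic number not exceeding $\ep^{2/\beta}$.

There are $O(\log\ep^{-1})$ dyadic values $t\in[t_0,1/2]$. For each of them, apply Proposition~\ref{prop-upper} to $\mu_t$, $K$ and $U$, with $\ep^{1+\zeta}/2$ in place of $\ep$, and scale the discs by $t$. The doubles of the scaled discs lie in $\DD$ and have $\nu$-mass at most $\ep/2$. Their radii are at least a fixed power of $\ep$. We join a given point to $0$ by passing through the successive annuli $tK$ and finishing with the disc $B_{t_0}$. This uses at most $\ep^{-1/d-3\zeta}$ discs.
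\end{proof}

\begin{prop}\label{prop-crt}
With polynomially high probability as $r\to\infty$, we have $r^{d-\zeta}\le\#\mcl B_r^{\mcl G}\le r^{d+\zeta}$.
\end{prop}
\begin{proof}
Choose $\theta\le\zeta\wedge\frac1{40}$ as in Proposition~\ref{prop-lower}, with $\alpha=1/2$. We work on the events of that proposition, of Lemmas~\ref{lem-mass} and~\ref{lem-cone}, and of~\eqref{eq-fat}.

\medskip\noindent\textit{Lower bound.}
Let $B_s(y)$ be one of the discs in Lemma~\ref{lem-cone}. A cell meeting it has too much mass to lie in $B_{2s}(y)$. So the cell contains a segment of $\eta$ in $B_{2s}(y)$ of diameter at least $s/2$. By~\eqref{eq-fat}, this segment contains a disc of radius $\ep^\theta s/2$. Comparing areas, we see that at most $16\ep^{-2\theta}$ cells meet $B_s(y)$.

By Lemmas~\ref{lem-conn} and~\ref{lem-cone}, every cell meeting $B_{1/2}$ is therefore within graph distance $\ep^{-1/d-4\zeta}$ of the root. There are at least $\nu(B_{1/2})/\ep$ such cells. Thus
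\begin{equation}\label{eq-vol-lower}
\#\mcl B^{\mcl G^\ep}_{\ep^{-1/d-4\zeta}}\ge\ep^{-1+\zeta}.
\end{equation}

\noindent\textit{Upper bound.}
Let $H$ be a cell meeting $\ol B_{1/2}$. Then $H\subset\DD$. Otherwise~\eqref{eq-fat} would give a disc of radius $\ep^\theta/4$ in $H\cap\DD$, and this disc has mass greater than $\ep$ by Lemma~\ref{lem-mass}(a).

If $H$ has diameter $t\ge\delta$, then it contains a disc $B_s(x)$ with $s=\ep^\theta t$. We have $\mu(B_s(x))\le\nu(H)=\ep$ and $H\subset\ol B_{\ep^{-\theta}s}(x)$. If $t<\delta$, the same mass bound and inclusion hold with $s=\delta$ and any $x\in H$, by Lemma~\ref{lem-mass}(c). So $H$ is covered by a single disc of the kind in Proposition~\ref{prop-lower}.

Consider a path in $\mcl G^\ep$ from the root, stopped at the first cell meeting $\bdy B_{1/2}$. The union of its cells is connected and has diameter at least $1/2$. By Proposition~\ref{prop-lower}, it has at least $\ep^{-1/d+\zeta}$ cells. Hence all cells within graph distance $\ep^{-1/d+2\zeta}$ of the root lie in $B_{1/2}$, and
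\begin{equation}\label{eq-vol-upper}
\#\mcl B^{\mcl G^\ep}_{\ep^{-1/d+2\zeta}}\le\nu(B_{1/2})/\ep\le\ep^{-1-\zeta}.
\end{equation}

Finally, $\mcl G^\ep$ has the law of $\mcl G$ for every $\ep$. In each of~\eqref{eq-vol-lower} and~\eqref{eq-vol-upper}, choose $\ep$ so that the radius is $r$, and then let $\zeta$ be sufficiently small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ball}]
By~\eqref{eq-couple}, Proposition~\ref{prop-crt} holds with any of the maps $\mcl M$ in place of $\mcl G$. Apply the Borel--Cantelli lemma along $r=2^j$, and use that $\#\mcl B_r^{\mcl M}$ is non-decreasing in $r$.
\end{proof}

This also completes the proof of Theorem~\ref{thm-d}.

\end{document}
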